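\documentclass[pra,aps,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}
\def\la{\langle}
\def\ra{\rangle}
\def\e{\varepsilon}
\def\et{{\bm\eta}}
\def\Ps{{\bm\Psi}}

\title{Slowest spin decoherence and control of high-spin cold atoms in spin-orbit fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spin-orbit field turns the position of a cold atom into a pointer which measures its precessing spin. For a spin $1/2$ the resulting decoherence is known to range from a Gaussian to the power law $t^{-1/2}$. We treat an arbitrary spin $F$ with an arbitrary internal Hamiltonian. Unless this Hamiltonian commutes with the measured spin component, the long-time law is $t^{-1/\kappa}$ with an integer $\kappa\ge2$. We prove that the largest possible $\kappa$ grows quadratically with the spin: it lies between $n(3n+1)/2$, where $n=\lfloor F\rfloor$, and $2F(2F+1)$. For a spin $1$ it equals $4$. In the ergodic regime every order $k$ up to the lower bound can be realized, and the meter then needs a time proportional to the $k$th power of the packet width to resolve two of the spin states.
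\end{abstract}

\maketitle

\section{Introduction}

Synthetic spin-orbit coupling \cite{Lin} links the velocity of a cold atom to its internal state, and is available for spins larger than $1/2$ \cite{Lan,Campbell,Cui}. Sokolovski and Sherman \cite{SS} showed that this coupling simulates a von Neumann measurement of the time average of a precessing spin $1/2$. A narrow wave packet gives the Zeno regime and a wide one gives the ergodic regime, both of which exist for general finite-time measurements \cite{ERG}. The spin decoheres by a law which varies between a Gaussian and $t^{-1/2}$. Systems with more internal states were named as a possible extension in Ref.~\cite{Rashba}.

The same decoherence problem arises when a spin is exposed to a static random field, which then takes the place of the atom's momentum. The law $t^{-1/2}$ is the familiar one for a qubit at its optimal point \cite{Schriefl}. Additional levels and dressing fields allow one to cancel further derivatives of a transition frequency \cite{Sarkany,Finkelstein,Foxon}. In particular, Anderson, Kewming and Turner \cite{Anderson} and Trypogeorgos \emph{et al.} \cite{Tryp} found a dressed spin $1$ in which one frequency depends on the field only in the fourth order. To our knowledge, it has not been established how far this cancellation can go for a given number $N$ of levels. One might expect each new level to cancel one or two more derivatives. Below we show that the attainable order is much higher: up to corrections of order $N$, it lies between $3N^2/8$ and $N^2$.

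The paper is arranged as follows. Section II sets up the dynamics, and in Sec.~III we describe the meter and state the results. In Sec.~IV we derive the decoherence law and the upper bounds on its order. In Sec.~V we construct Hamiltonians for which the order is quadratic in the spin. Section VI treats the atomic cloud in the Zeno and ergodic regimes. Experiments are discussed in Sec.~VII, and Sec.~VIII is a summary.

\section{Spin-orbit dynamics of an arbitrary spin}

Consider an atom of mass $M$ and spin $F$, with $N=2F+1$ internal states, moving along the $x$-axis. With $\hbar$ and the spin-orbit velocity set to unity, its Hamiltonian is
\begin{equation}\label{H}
\hat H=\hat p^2/2M+h(\hat p),\qquad h(p)=H_0+pS_z ,
\end{equation}
where $H_0$ is any Hermitian $N\times N$ matrix. The eigenstates $|m\ra$ of $S_z$ have the eigenvalues $m=-F,\dots,F$, which we also write as $a_1<\dots<a_N$. For $F=1/2$ this is the model of Ref.~\cite{SS}, up to a change of units.

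At $t=0$ the spin is in a pure state $\et$, and the center of mass is in a Gaussian state of width $\Delta x$ with the momentum amplitude $A(p)$. The momentum distribution is
\begin{equation}\label{w}
w(p)=2\pi|A(p)|^2=\frac{\Delta x}{\sqrt{2\pi}}\,e^{-p^2(\Delta x)^2/2}.
\end{equation}
The state at a later time is
\begin{equation}\label{Psi}
\Ps(x,t)=\int A(p)\,e^{ipx-ip^2t/2M}e^{-ith(p)}\et\,dp .
\end{equation}

By Rellich's theorem \cite{Kato} we can write
\begin{equation}
h(p)=\sum_{j=1}^N E_j(p)\,\Pi_j(p),
\end{equation}
where the levels $E_j$ and the mutually orthogonal rank-one projectors $\Pi_j$ are analytic on the whole real axis, even where levels cross. For large $|p|$, nondegenerate perturbation theory applies to $S_z+H_0/p$. Hence, at each end of the axis, every level is given by a convergent series
\begin{equation}\label{inf}
E_j(p)=mp+\la m|H_0|m\ra+O(1/p),
\end{equation}
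with a different $m$ for each $j$, and $\Pi_j$ is analytic in $1/p$. It follows that $E_j''$ and $\Pi_j'$ are bounded. It also follows that the derivative of each transition frequency,
\begin{equation}
\gamma_{ij}(p)=E_i(p)-E_j(p),\qquad i\ne j,
\end{equation}
has nonzero limits as $p\to\pm\infty$, and therefore has only finitely many zeros.

Tracing out the position, we obtain the density matrix of the spin,
\begin{eqnarray}\label{rho}
\rho_s(t)&=&\rho_s(\infty)+\sum_{i\ne j}\int w\,e^{-it\gamma_{ij}}\,\Pi_i\rho_0\Pi_j\,dp,\nonumber\\
\rho_s(\infty)&=&\sum_j\int w\,\Pi_j\rho_0\Pi_j\,dp,
\end{eqnarray}
where $\rho_0=|\et\ra\la\et|$. It does not depend on the mass.

\section{The quantum meter and its blind spots}

The velocity operator is $\hat p/M+S_z$, so the position of the atom accumulates the time integral of $S_z$ and serves as the pointer \cite{SS}. In the $j$th dressed state the spin contributes the velocity
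\begin{equation}\label{HF}
E_j'(p)={\rm tr}\,[\Pi_j(p)S_z].
\end{equation}
Where $\gamma_{ij}'$ vanishes, two dressed states move the pointer equally fast, and the meter is blind to the difference between them. We say that $\gamma_{ij}$ has \emph{order} $k\ge1$ at $p_0$ if
\begin{equation}\label{order}
\gamma_{ij}(p)=\nu+\lambda(p-p_0)^k+\dots,\qquad\lambda\ne0 .
\end{equation}
Let $\kappa$ be the largest order over all pairs of levels and all real $p_0$. Let $K_F$ be the largest $\kappa$ over all $H_0$. We will prove the following three statements.

\smallskip
(A) \emph{If $[H_0,S_z]=0$, then $\kappa=1$ and the decoherence is Gaussian. Otherwise $2\le\kappa\le N(N-1)$ and, for every $\Delta x$ and almost every $\et$,}
\begin{equation}\label{law}
0<\limsup_{t\to\infty}\;t^{1/\kappa}\,\|\rho_s(t)-\rho_s(\infty)\|<\infty .
\end{equation}
\emph{The second inequality holds for every $\et$.}

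\smallskip
(B) \emph{Let $n=\lfloor F\rfloor\ge1$. For each integer $k$ with}
\begin{equation}\label{kn}
2\le k\le k_n\equiv n(3n+1)/2
\end{equation}
\emph{there is a real symmetric $H_0$ such that the levels of $h(p)$ never cross, and one transition frequency has order exactly $k$ at $p=0$.}

\smallskip
(C) $K_{1/2}=2$ \emph{and} $K_1=4$.

\smallskip
Thus, the slowest decoherence which the meter can produce is $t^{-1/K_F}$, with
\begin{equation}\label{main}
\frac{n(3n+1)}{2}\le K_F\le 2F(2F+1).
\end{equation}
For example, $K_2\ge7$, $K_3\ge15$, $K_4\ge26$ and $K_8\ge100$. A Zeeman term alone cannot achieve this. For $H_0=\omega\,\mathbf n\cdot\mathbf S$ all $\gamma_{ij}$ are multiples of the length of the composite field $\omega\mathbf n+p\,\mathbf e_z$, so that $\kappa\le2$ for any spin.

The proofs of (A) and (B) use only the fact that the $a_j$ are distinct. They apply to any nondegenerate observable in place of $S_z$.

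\section{Decoherence of the spin}

We begin with (A). If $H_0$ commutes with $S_z$, the levels are linear in $p$. Equation (\ref{rho}) then gives $|\la m|\rho_s|m'\ra|\propto\exp[-(m-m')^2t^2/2(\Delta x)^2]$.

Conversely, suppose that $\kappa=1$, so that no two velocities $E_j'$ ever coincide. Then one level, say $E_N$, has the largest velocity for all $p$, and it has $m=F$ in Eq.~(\ref{inf}) at both ends of the axis. The function $E_N(p)-Fp$ is nonincreasing by Eq.~(\ref{HF}), and has the same limit $\la F|H_0|F\ra$ at both ends. It is therefore constant, and Eq.~(\ref{HF}) forces $\Pi_N=|F\ra\la F|$. So $|F\ra$ is an eigenvector of $H_0$. Removing it and repeating the argument, we find that $H_0$ is diagonal. (This is akin to the commutativity criterion of Motzkin and Taussky \cite{MT}.)

To bound $\kappa$ from above, take $\nu$ from Eq.~(\ref{order}) and form
\begin{equation}
R(p)=\prod_{i\ne j}\,[\gamma_{ij}(p)-\nu].
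\end{equation}
This is a symmetric polynomial in the eigenvalues of $h(p)$, and hence a polynomial in $p$. By Eq.~(\ref{inf}) its degree is exactly $N(N-1)$. All its factors are analytic, and one of them has a zero of multiplicity $k$. Therefore $k\le N(N-1)$. For $N=2$ this gives $K_{1/2}=2$.

Next we evaluate Eq.~(\ref{rho}) for $\kappa\ge2$. Away from the finitely many stationary points, one integration by parts gives $O(1/t)$. By the method of stationary phase \cite{Stein}, a point (\ref{order}) with $k\ge2$ contributes
\begin{equation}\label{sp}
\frac{2\Gamma(1+1/k)\chi_k}{|\lambda t|^{1/k}}\,w(p_0)\,e^{-i\nu t}\,\Pi_i(p_0)\rho_0\Pi_j(p_0)
\end{equation}
up to $o(t^{-1/k})$. Here $\chi_k=\cos(\pi/2k)$ for odd $k$, and $\chi_k=\exp(-i\pi\,{\rm sgn}\lambda/2k)$ for even $k$. Collecting the points of order $\kappa$ according to their frequencies, we have
\begin{equation}\label{tail}
t^{1/\kappa}[\rho_s(t)-\rho_s(\infty)]=\sum_\nu e^{-i\nu t}\,\mathcal C_\nu(\rho_0)+o(1),
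\end{equation}
where the sum is finite and each $\mathcal C_\nu$ is a linear map on matrices. This proves the second inequality in Eq.~(\ref{law}).

For the first inequality we must exclude a cancellation between points with the same $\nu$. The map $X\mapsto\Pi_iX\Pi_j$ has trace ${\rm tr}\,\Pi_i\,{\rm tr}\,\Pi_j=1$. Since $w(p_0)>0$ and ${\rm Re}\,\chi_\kappa=\cos(\pi/2\kappa)>0$, the trace of each $\mathcal C_\nu$ has a positive real part. Thus $\mathcal C_\nu\ne0$. Pure states span all matrices, so $\mathcal C_\nu(|\et\ra\la\et|)$ is a nonzero homogeneous polynomial in ${\rm Re}\,\et$ and ${\rm Im}\,\et$, and it vanishes only on a set of measure zero. In the Hilbert--Schmidt norm, the time average of the squared sum in Eq.~(\ref{tail}) is $\sum_\nu\|\mathcal C_\nu(\rho_0)\|^2$. This is positive for almost every $\et$, which completes the proof of (A).

We turn to the spin $1$. Order four is reached at the magic point of Refs.~\cite{Anderson,Tryp},
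\begin{equation}\label{magic}
H_0=\Omega\left[S_x-(2^{1/4}-2^{-1/4})S_z^2\right].
\end{equation}
To check this, write $H_0=\Omega S_x+\zeta S_z^2$. At $p=0$ the levels are $\zeta+\alpha$, $\zeta-\beta$ and $\zeta$, where $\alpha,\beta>0$, $\alpha\beta=\Omega^2$ and $\beta-\alpha=\zeta$. They are even in $p$. The second-order shifts of the first two are $p^2\beta/[\alpha(\alpha+\beta)]$ and $-p^2\alpha/[\beta(\alpha+\beta)]$, and the three shifts add up to zero. The first and third levels have equal shifts when $\alpha=\sqrt2\beta$, which for $\Omega>0$ is Eq.~(\ref{magic}).

Now we show that no $H_0$ does better. We may take $h(p)$ traceless, with the levels $e$ and $-e/2\pm\gamma/2$. Then
\begin{equation}
s\equiv\tfrac12{\rm tr}\,h^2=\frac{3e^2+\gamma^2}{4},\qquad \det h=\frac{e(s-\gamma^2)}{3}.
\end{equation}
Here $s$ is a quadratic in $p$ with leading coefficient $1$. The degree of $\det h$ is at most two, because $\det S_z=0$. Suppose that $\gamma=\nu+O_5$, where $O_l$ stands for $O((p-p_0)^l)$. Put $\mu=3\nu^2/4$ and $u=s-\nu^2/4=y^2+b$, where $y$ is $p$ shifted by a constant. We have
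\begin{equation}\label{s1}
e^2=\tfrac43u+O_5,\qquad \det h=\tfrac13e(u-\mu)+O_5 .
\end{equation}

If $e(p_0)=0$, the first relation forces $u=(p-p_0)^2$ and $e=\pm2(p-p_0)/\sqrt3+O_4$. Then $\det h$ has a nonzero cubic term, which is impossible.

If $e(p_0)\ne0$, then $u(p_0)>0$, and up to $O_5$ the determinant is a nonzero multiple of $\varphi=u^{1/2}(u-\mu)$. Hence
\begin{equation}
\varphi'''=3y\,u^{-5/2}\,(2u^2+bu+\mu b)
\end{equation}
must have a double zero at $p_0$. For $b\ge0$ the last factor is positive, and a zero at $y=0$ is simple. For $b<0$ we have $y\ne0$, and the last factor is a quadratic in $u$ with the positive discriminant $b^2-8\mu b$. Its zeros are simple in $u$, and therefore in $y$. This contradiction proves (C).

\section{Blind spots of high order}

To prove (B) we first design the characteristic polynomial of $h(p)$, and recover $H_0$ at the end.

By a \emph{form} we mean a real homogeneous polynomial in $(E,p,z)$. A form $Q$ of degree $d$ is \emph{strictly hyperbolic} if, as a polynomial in $E$, it has exactly $d$ distinct real roots for every real $(p,z)\ne(0,0)$. It is enough to check this on the circle $p^2+z^2=1$, so the property survives small changes of the coefficients \cite{Nuij}. We call the roots at $z=1$ the \emph{levels} of $Q$, and the roots at $(p,z)=(1,0)$ its \emph{velocities}.

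We will use the theorem of Helton and Vinnikov \cite{HV}, in the version of Lewis, Parrilo and Ramana \cite{LPR}. It states that if a form $Q$ of degree $d$ has $Q(1,0,0)=1$ and only real roots in $E$ for all real $(p,z)$, then
\begin{equation}\label{HV}
Q=\det(E-pB-zC)
\end{equation}
for some real symmetric $d\times d$ matrices $B$ and $C$.

Our task is thus to find a strictly hyperbolic form of degree $N$ which has the velocities $a_j$, and two levels whose difference has order $k$ at some point. We start from a curve of degree $n$ and split each of its branches in two, a classical device for real algebraic curves. A curve of degree $n$ carries about $3n^2/2$ independent polynomials of degree below $2n$, and this freedom lets us keep one splitting constant to a high order. We then add one or two levels to obtain the required velocities.

\subsection{The initial curve}

Fix real numbers $b_1<\dots<b_n$, to be specified below. We need an irreducible, strictly hyperbolic form $f$ of degree $n$, with $f(1,0,0)=1$ and the velocities $b_j$.

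Let $J$ be the matrix with ones on the two diagonals adjacent to the main one, and zeros elsewhere. The form $f_0=\det(E-p\,{\rm diag}(b_j)-zJ)$ is strictly hyperbolic, because a symmetric tridiagonal matrix with nonzero off-diagonal entries has simple eigenvalues. The form $f_1=\prod_j(E-b_jp)+z^n$ is irreducible over $\mathbb C$, by Eisenstein's criterion in the variable $z$. Reducible forms make up a closed algebraic set, so $(1-\xi)f_0+\xi f_1$ is irreducible for all but finitely many $\xi$. A suitable small $\xi$ gives $f$.

Let $e(p)$ be the highest level of $f$. On it $f_E\equiv\partial f/\partial E$ is positive. Since $f$ is irreducible, a polynomial which vanishes on this branch is divisible by $f$. Therefore the functions $v(e(p),p,1)$, where $v$ runs over the forms of degree $2n-1$, make up a linear space $\mathcal V$ of dimension
\begin{equation}
n(2n+1)-n(n+1)/2=k_n .
\end{equation}
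The restriction of $r_0=(E^2+p^2)^n$ to the branch is not in $\mathcal V$. Otherwise $f$ would divide $r_0-zv$ for some $v$, and at $z=0$ the factor $E-b_1p$ would divide $r_0$.

The Wronskian of linearly independent analytic functions does not vanish identically. Choose a real $p_0$ at which the Wronskians of $\mathcal V$ and of $\mathcal V\oplus\mathbb Rr_0$ are both nonzero. Then the first $k_n$ Taylor coefficients at $p_0$ of a function in $\mathcal V$ can be prescribed at will. For each $k$ in the range (\ref{kn}) this has two consequences.

(i) There is a form $r=r_0+zv_0$ whose restriction to the branch has a zero of multiplicity exactly $k$ at $p_0$. For $k<k_n$ we simply prescribe the coefficients. For $k=k_n$ we cancel the first $k_n$ of them, and the second Wronskian ensures that the next one is nonzero.

(ii) There is a $k$-dimensional space $W$ of forms of degree $2n-1$ which is mapped bijectively onto $\mathbb R^k$ by taking the first $k$ Taylor coefficients of $v(e(p),p,1)$ at $p_0$.

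\subsection{Splitting the levels}

Let $Z$ be the compact set of real zeros of $f$ with $p^2+z^2=1$, and put
\begin{equation}
q=z^2f_E^2+\e r .
\end{equation}
On $Z$ the first term is nonnegative and vanishes only at $z=0$, where $r=r_0>0$. We can therefore fix a small $\e>0$ such that $q>0$ on $Z$. For small $v\in W$ and small $\delta>0$, consider the form of degree $2n$
\begin{equation}\label{Q}
Q_v=f^2-\delta^2(q+zv).
\end{equation}

It is negative at each root of $f$. At a small fixed distance on either side of each root it is positive once $\delta$ is small enough, uniformly on the circle. Hence $Q_v$ has $2n$ distinct real roots and is strictly hyperbolic. Its velocities $b_j^\pm$ do not depend on $v$, and they satisfy
\begin{equation}\label{bpm}
b_j^-<b_j<b_j^+,\qquad b_j^\pm\to b_j\quad(\delta\to0).
\end{equation}

Set $z=1$. Near $(e(p_0),p_0)$ the equation $f=\delta\sqrt{q+v}$ has an analytic solution $E(p,\delta,v)$ with $E(p,0,v)=e(p)$. The functions $E(p,\pm\delta,v)$ are two levels of $Q_v$. Denote their difference by $\gamma$. The ratio $Y=\gamma/2\delta$ is analytic also at $\delta=0$, where
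\begin{equation}\label{Y}
Y=\frac{\sqrt{q+v}}{f_E}=\left.\sqrt{1+\frac{\e r+v}{f_E^2}}\;\right|_{E=e(p)} .
\end{equation}

By (i), at $\delta=0$ and $v=0$ the function $Y-1$ has a zero of multiplicity exactly $k$ at $p_0$. The linear change of $Y$ with $v$ is $v/(2Yf_E^2)$. Multiplication by a nonvanishing analytic function acts invertibly on the first $k$ Taylor coefficients. So, by (ii), the map from $v$ to the first $k$ coefficients of $Y$ has an invertible Jacobian. For every small $\delta$, the implicit function theorem gives a small $v_*$ for which
\begin{equation}\label{flat}
\gamma(p)=2\delta+\lambda(p-p_0)^k+\dots
\end{equation}
By continuity, $\lambda\ne0$ and the Jacobian remains invertible.

Let us call a family $Q_v$, affine in $v\in W$ and considered near a point $v_*$, \emph{regular} if it has the three properties just established:
\begin{itemize}
\item its members are strictly hyperbolic and have the same velocities;
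\item at $v=v_*$ the difference $\gamma$ of two levels has order $k$ at $p_0$;
\item the map $v\mapsto(\gamma,\gamma',\dots,\gamma^{(k-1)})|_{p=p_0}$ has an invertible Jacobian at $v_*$.
\end{itemize}

\subsection{Adding a level}

Let $Q_v$ be a regular family of degree $d$. Let $\alpha_1<\dots<\alpha_{d+1}$ be any numbers such that one of its velocities lies strictly between each two neighbors. We claim that for small $\e'>0$
\begin{equation}\label{lift}
\widetilde Q_v=zQ_v+\e'T,\qquad T=\prod_{j=1}^{d+1}(E-\alpha_jp),
\end{equation}
is a regular family of degree $d+1$ with the velocities $\alpha_j$.

The velocities are read off at $z=0$. To prove strict hyperbolicity we divide the circle into two parts, keeping $v$ in a small compact neighborhood of $v_*$.

On the arcs $|z|\le z_0$, with a small $z_0>0$, the roots of $Q_v$ still strictly interlace those of $T$. At these $d$ roots, and for $E\to\pm\infty$, the form $\widetilde Q_v$ has the sign of $T$. These $d+2$ signs alternate, which gives $d+1$ distinct real roots.

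On the arcs $|z|\ge z_0$, the form $zQ_v$ changes sign across $d$ disjoint short intervals around its roots. By compactness, so does $\widetilde Q_v$ for all small $\e'$. Each interval then contains an odd number of roots of $\widetilde Q_v$, counted with multiplicity. Since there are $d+1$ roots in all, each interval contains exactly one. The remaining root is real and lies outside the intervals.

Finally, at $z=1$ the two selected levels are simple roots of $Q_v+\e'T$, so near $p_0$ they depend analytically on $(p,v,\e')$. By the implicit function theorem, a small shift of $v_*$ restores the values of $\gamma,\dots,\gamma^{(k-1)}$ at $p_0$. The $k$th derivative and the Jacobian determinant remain nonzero. This proves the claim.

\subsection{The Hamiltonian}

For an integer spin, $N=2n+1$, we choose $b_j=a_{2j}$. By Eq.~(\ref{bpm}), for small $\delta$,
\begin{equation}
a_{2j-1}<b_j^-<a_{2j}<b_j^+<a_{2j+1},
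\end{equation}
and one step (\ref{lift}) gives a form with the velocities $a_1,\dots,a_N$.

For a half-integer spin, $N=2n+2$, the same procedure gives a regular family whose $2n+1$ velocities are the midpoints $(a_j+a_{j+1})/2$. A second step (\ref{lift}) then gives the velocities $a_1,\dots,a_N$.

We divide the resulting form by its coefficient of $E^N$ and apply Eq.~(\ref{HV}). The matrix $B$ has the eigenvalues $a_j$, so an orthogonal change of basis turns it into $S_z$. In this basis we put $H_0=C+p_0S_z$, which moves $p_0$ to the origin. The levels of $h(p)$ are distinct for all $p$, and two of them obey Eq.~(\ref{flat}) with $p_0=0$. This completes the proof of (B), and of Eq.~(\ref{main}).

\section{The atomic cloud}

The Zeno and ergodic regimes of Refs.~\cite{SS,ERG} persist for every $H_0$. We give elementary estimates which are uniform in time and in the mass, and then apply (B).

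For a narrow packet let $\et=|m\ra$, and put $\psi=e^{-ith(p)}|m\ra$. The norm of $[h(p)-mp]\psi$ is conserved, and initially it is at most $\|H_0\|$. Therefore $\|(S_z-m)\psi\|\le2\|H_0\|/|p|$. At a given $p$, the probability of having left $|m\ra$ is then at most $\min(1,4\|H_0\|^2/p^2)$. Integrating with $w\le\Delta x/\sqrt{2\pi}$, we obtain for all $t$
\begin{equation}
1-\la m|\rho_s(t)|m\ra\le\frac{8\|H_0\|\Delta x}{\sqrt{2\pi}} .
\end{equation}
This is the Zeno regime.

For a wide packet, write $\Pi_j(0)=|e_j\ra\la e_j|$ and $\et=\sum_jc_j|e_j\ra$, and let $L=\sum_j\sup_p\|\Pi_j'\|$. Replacing each $\Pi_j(p)$ by $\Pi_j(0)$ changes $e^{-ith(p)}$ by at most $L|p|$. Since $\int wp^2dp=(\Delta x)^{-2}$, we have for all $t$
\begin{eqnarray}\label{erg}
&&\Big\|\Ps-\sum_jc_jG_j\,|e_j\ra\Big\|\le L/\Delta x,\\
&&G_j(x,t)=\int A(p)\,e^{ipx-it[p^2/2M+E_j(p)]}dp .\nonumber
\end{eqnarray}
This is the ergodic regime. The cloud consists of $N$ packets, the $j$th of which carries the spin state $|e_j\ra$. As $\Delta x\to\infty$ its mean velocity tends to $\la e_j|S_z|e_j\ra$.

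The overlap of two packets is $\la G_j|G_i\ra=\int w\,e^{-it\gamma_{ij}}dp$. Let $\gamma_{ij}$ have order $k$ at $p=0$, and let $\Delta x\to\infty$ at a fixed value of
\begin{equation}
\tau=\lambda t/(\Delta x)^k .
\end{equation}
Substituting $p=u/\Delta x$, and using dominated convergence together with Eq.~(\ref{erg}), we find
\begin{eqnarray}\label{scal}
&&e^{i\nu t}\la e_i|\rho_s(t)|e_j\ra\to c_ic_j^*\,g_k(\tau),\\
&&g_k(\tau)=\frac1{\sqrt{2\pi}}\int e^{-u^2/2-i\tau u^k}du .\nonumber
\end{eqnarray}
The cases $g_1=e^{-\tau^2/2}$ and $g_2=(1+2i\tau)^{-1/2}$ are the two laws found in Ref.~\cite{SS}. For any $k\ge2$ and large $|\tau|$,
\begin{equation}
|g_k(\tau)|\simeq\sqrt{2/\pi}\;\Gamma(1+1/k)\,|\chi_k|\,|\tau|^{-1/k}.
\end{equation}
By (B), a spin $F$ can realize each of the laws $g_2,g_3,\dots,g_{k_n}$.

The same function controls what the pointer can reveal. Compare the states of the center of mass produced by $\et=|e_i\ra$ and by $\et=|e_j\ra$. By Eq.~(\ref{erg}), their trace distance tends to $(1-|g_k(\tau)|^2)^{1/2}$ in the same limit. No measurement on the center of mass can therefore distinguish the two spin states while $t\ll(\Delta x)^k/|\lambda|$. Throughout this time the two packets form a single fragment, with the spin coherence intact. For a spin $1/2$ the corresponding time grows at most as $(\Delta x)^2$. For a spin $4$ it can grow as $(\Delta x)^{26}$.

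\section{Possible experiments}

The protocol of Ref.~\cite{SS} can be used without change: a weakly interacting cloud is released from a trap as the spin-orbit coupling is switched on. Raman coupling of a spin $1$ gives Eq.~(\ref{H}) with $H_0=\Omega S_x+\zeta S_z^2$ \cite{Lan,Campbell}. Tuning $\zeta/\Omega$ to the value in Eq.~(\ref{magic}) should change the tail of the decoherence from $t^{-1/2}$ to $t^{-1/4}$. By (C), no other static internal Hamiltonian can slow it further.

Higher orders need a larger spin and control over the individual matrix elements of $H_0$. Statement (B) proves that suitable matrices exist. We have not designed a laser scheme for them, nor have we estimated the constants $\lambda$ and $L$, which determine how wide the packet must be for Eq.~(\ref{scal}) to apply. An error $V$ in $H_0$ changes the state by at most $\|V\|t$ in norm, so the predictions hold at least for $t\ll1/\|V\|$.

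The results do not depend on $p$ being a momentum. If $p$ is a static offset of the magnetic field, they concern clock transitions of a dressed $N$-level atom. Such a transition can be insensitive to the field up to an order of about $3N^2/8$, but never beyond $N(N-1)$.

\section{A brief summary}

A spin-orbit measurement of an arbitrary spin produces power-law decoherence whenever the measured component is not conserved. The exponent is fixed by the flattest stationary point of the transition frequencies. The slowest law is $t^{-1/2}$ for a spin $1/2$, $t^{-1/4}$ for a spin $1$, and in general $t^{-1/K_F}$ with $K_F$ of order $F^2$. In the ergodic regime the same mechanism delays the resolution of two spin states by a high power of the packet width. The exact value of $K_F$ for $F>1$ remains open, and for large $F$ our bounds on it, $3F^2/2$ and $4F^2$, differ by the factor $8/3$.

\end{document}
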